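\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}_G}

\title{Collapse in the Metric Completion of Immersed Open Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spaces of immersed open curves are incomplete under constant-coefficient Sobolev metrics. For real-valued curves and metrics with a second-order term, Gelman and Maor identified the missing points with the diffeomorphisms of an interval. They conjectured that this remains true in every dimension and for every choice of coefficients. We show that the conjecture fails in every case that their theorem does not cover. For real-valued curves, the answer depends on the lowest order $k\ge2$ present in the metric. If $k\ge4$, each component gains exactly one point. If $k=3$, diffeomorphisms are identified modulo M\"obius maps and further points appear; for third-order metrics the missing points form an explicit non-locally convex function space. In dimension at least two, all rescalings $\lambda c$ of all curves $c$ converge to one and the same point as $\lambda\to0$, at an explicit rate.
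\end{abstract}

\section{Introduction}

\subsection{Background}

Reparametrization-invariant Sobolev metrics are a standard tool for comparing curves in shape analysis, and their completeness is a basic question in infinite-dimensional Riemannian geometry. For closed curves, constant-coefficient metrics of order $n\ge2$ are complete \cite{BMM14,Bru15}; see \cite{BHM24} for fractional orders and \cite{BMM23} for manifold-valued curves.

For open curves this is false, because a straight segment can be shrunk to a point along a path of finite length \cite{BBCM19,BMM23}. Bauer, Maor and Michor proved that a Cauchy sequence can diverge only if the lengths of its curves tend to zero, and they asked the following.

\begin{question}[{\cite[Question~6.4]{BMM23}}]\label{q:BMM}
Is the completion obtained by adding just one point?
\end{question}

Gelman and Maor \cite{GM26}, building on \cite{Gel25}, gave a negative answer for real-valued curves and metrics with a non-zero second-order term. In that setting a shrinking segment remembers its parametrization, and the added points form a copy of the group of $H^n$-diffeomorphisms of the interval. This led them to the following conjecture.

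\begin{conj}[\cite{GM26}]\label{conj:GM}
The same description of the added points is valid for curves in $\R^d$ for all $d\ge1$, with or without a second-order term in the metric.
\end{conj}

We study all the remaining cases. In each of them a short curve has a way of changing its parametrization at almost no cost, so the conjecture fails. We also describe what happens instead.

\subsection{Main results}

Let $n\ge2$ and $I=[0,1]$; by reparametrization invariance, the choice of interval is immaterial. Let $\I$ be the space of $c\in H^n(I,\R^d)$ with $c'\neq0$ everywhere, endowed with the metric
\begin{equation}\label{eq:metric}
G_c(h,h)=\sum_{i=0}^n a_i\int_I|\partial_s^ih|^2\,ds,\qquad a_i\ge0,\quad a_0,a_n>0,
\end{equation}
where $\partial_s=|c'|^{-1}\partial_\theta$ and $ds=|c'|\,d\theta$. We write $\ell_c$ for the length of $c$, $\dist$ for the geodesic distance, and $\partial\I=\overline{\I}\setminus\I$ for the set of points added in the completion. The coefficients enter our results through the numbers
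\[
k=\min\{i\ge2: a_i>0\},\qquad
p=\begin{cases}1/2,&a_1>0,\\3/2,&a_1=0,\end{cases}\qquad
\alpha_i=\frac{p}{p+i-3/2}\quad(i\ge2).
\]
Let $\D$ be the group of increasing $H^n$-diffeomorphisms of $I$. The map considered in \cite{GM26} is
\[
\F:\D\to\partial\I,\qquad \F(\varphi)=\lim_{\lambda\to0}\lambda\varphi\, e_1 .
\]

When $d=1$, the space $\I$ has two isometric components. We consider the component of increasing functions, which contains $\D$, and denote its set of added points by $\partial_+\I$.

The case $k=3$ needs some more notation. We identify $(0,1)$ with $\R$ through $y=\log\frac{x}{1-x}$. A diffeomorphism $\varphi\in\D$ then becomes a diffeomorphism $\Phi$ of $\R$, and we set $S(\varphi)=\log\Phi'$. The translations $y\mapsto y+\tau$ correspond to the M\"obius maps
\[
M_\tau(x)=\frac{e^\tau x}{1-x+e^\tau x}.
\]
For $0<\alpha<1$ define
\[
|f|_j=\|f\|_{H^{n-1}(j,j+1)},\qquad [f]_\alpha=\sum_{j\in\Z}|f|_j^\alpha,\qquad
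X_\alpha=\{f\in H^{n-1}_{\rm loc}(\R):[f]_\alpha<\infty\}.
\]
This is a Wiener amalgam space (cf.\ \cite{FS85}). It is complete for the distance $[f-g]_\alpha$, and compactly supported functions are dense in it.

\begin{theorem}\label{thm:one}
Let $d=1$ and let $G$ be as in \eqref{eq:metric}.
\begin{enumerate}[(i)]
\item If $k=2$, there are $r_0,C>0$ such that all $\varphi,\psi\in\D$ with $\dist(\varphi,\psi)<r_0$ satisfy
\[
C^{-1}\dist(\varphi,\psi)^{\alpha_2}\le\dist(\F(\varphi),\F(\psi))\le C\,\dist(\varphi,\psi)^{\alpha_n}.
\]
\item If $k=3$, then $\F(\varphi)=\F(\psi)$ if and only if $\varphi=M_\tau\circ\psi$ for some $\tau$. The image of $\F$ is a proper dense subset of $\partial_+\I$. There are locally Lipschitz maps
\[
X_{\alpha_n}\xrightarrow{\ E\ }\partial_+\I\xrightarrow{\ \Pi\ }X_{\alpha_3}
\]
such that $E\circ S=\F$ and $\Pi\circ E$ is the inclusion. If $n=3$, these maps are mutually inverse. Thus $\partial_+\I$ is then locally bi-Lipschitz homeomorphic to $X_{1/4}$ if $a_1>0$, and to $X_{1/2}$ if $a_1=0$.
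\item If $k\ge4$, then $\partial_+\I$ is a single point.
\end{enumerate}
\end{theorem}

For $k=2$, the fact that $\F$ is a homeomorphism with Lipschitz inverse is the theorem of \cite{GM26}. Part (i) sharpens it, and for $n=2$ the two exponents coincide. Theorem~\ref{thm:one} also settles Question~\ref{q:BMM} for $d=1$: on each component, the answer is positive exactly when the metric has neither a second- nor a third-order term. For example, the metric $\int|h|^2+|\partial_s^nh|^2\,ds$ adds a copy of $\D$ if $n=2$, a copy of $X_{1/2}$ if $n=3$, and one point if $n\ge4$.

In higher dimensions the coefficients make no such difference. For $c\in\I$, let $\hat c$ be the curve rescaled to length one and parametrized by arc length, and set
\[
K(c)=\|\hat c'\|_{H^{n-1}(I)}\ge1 .
\]
This quantity is invariant under scaling and reparametrization.

\begin{theorem}\label{thm:higher}
Let $d\ge2$ and let $G$ be as in \eqref{eq:metric}. There are a point $o\in\partial\I$ and constants $C$ and $A=A(n)$ such that
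\[
\dist(c,o)\le C\,K(c)^A\,\ell_c^{\,\alpha_{n+1}}\qquad\text{for all }c\in\I\text{ with }\ell_c\le1 .
\]
In particular, $\F$ is constant, and $\lambda c\to o$ as $\lambda\to0$ for every $c\in\I$.
\end{theorem}

The curve $c$ need not be straight. For instance, shrinking planar circles form a Cauchy sequence of open curves, which answers a question left open in \cite{Gel25}. Proposition~\ref{prop:sharp} shows that the exponent is optimal for $n=2$, and that the dependence on the shape of $c$ cannot be removed.

\begin{cor}\label{cor:conj}
Conjecture~\ref{conj:GM} holds if and only if $d=1$ and $a_2>0$. In every other case, no bijection between the diffeomorphism group and $\partial\I$ commutes with reparametrizations.
\end{cor}

Two questions remain open. When $d=1$ and $k=3<n$, we compare $\partial_+\I$ with two amalgam spaces but do not determine it. When $d\ge2$, we do not prove that $\partial\I=\{o\}$. Theorem~\ref{thm:higher} does show that any other point could be approached only along curves for which $K(c)$ grows at least like a negative power of $\ell_c$.

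All the proofs use deformations that are invisible to the terms of order at least two in $G$. For $d=1$ these are the flows of polynomial vector fields of degree less than $k$. When $k\ge4$ such flows generate a dense subgroup of $\D$. This is an instance of the Chow--Rashevskii principle in infinite dimensions \cite{AC09,KM12}, and we give a direct proof. For $d\ge2$ the deformations are the Lorentz boosts of the null vector $(|c'|,c')\in\R^{1,d}$, written in the classical light-cone coordinates. A boost turns a very short curve into a much longer one, which is cheap to modify.

Section~\ref{sec:prelim} fixes notation and recalls the known facts we use. Section~\ref{sec:est} contains the common estimates. Theorems~\ref{thm:one} and~\ref{thm:higher} are proved in Sections~\ref{sec:one} and~\ref{sec:higher}, respectively.

\section{Preliminaries}\label{sec:prelim}

Constants $C$ depend only on $n$, $d$ and the $a_i$, unless indicated otherwise, and may change from line to line. Paths are piecewise $C^1$. We fix a smooth function $\zeta:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. We freely use the standard product and composition estimates in Sobolev spaces on an interval, and the fact that $\D$ is a topological group in which smooth diffeomorphisms are dense.

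Since $G$ is a strong metric, $\dist$ induces the $H^n$ topology on $\I$ \cite[VII, Proposition~6.1]{Lang}. We also need the following result.

\begin{theorem}[{\cite[Theorem~6.3]{BMM23}}]
Let $G$ be as in \eqref{eq:metric}. A Cauchy sequence in $(\I,\dist)$ whose lengths are bounded below by a positive constant converges in $\I$.
\end{theorem}

Hence $\partial\I$ consists exactly of the limits of Cauchy sequences with $\ell_c\to0$. By a diagonal argument, it is closed in $\overline\I$. Translations and reparametrizations are isometries of $\I$, so they extend to $\overline\I$.

Let $c$ have length $\ell$, and let $x\in\D$ be its arc length function divided by $\ell$. Writing a tangent vector as $h=\ell\,g\circ x$, we have
\begin{equation}\label{eq:scale}
\partial_sh=g'\circ x,\qquad G_c(h,h)=\sum_{i=0}^na_i\,\ell^{3-2i}\|g^{(i)}\|_{L^2(I)}^2 .
\end{equation}
Along a path $c_t$ we use this notation for $h=\partial_tc_t$, and we denote the speed of the path by $\sigma=G_c(h,h)^{1/2}$. If $c_t(0)=0$ and $\partial_sh$ is a constant unit vector, then
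\begin{equation}\label{eq:cheap}
\sigma\le\sqrt{a_0}\,\ell^{3/2}+\sqrt{a_1}\,\ell^{1/2}.
\end{equation}

The next facts go back to \cite{BMM23} and \cite[Lemmas~3.1--3.2]{Gel25}. Let $\nu$ be a unit vector and $\varphi\in\D$. Applying \eqref{eq:cheap} to the path $e^{-t}\varphi\nu$ shows that $\F_\nu(\varphi)=\lim_{\lambda\to0}\lambda\varphi\nu$ exists, and that
\begin{equation}\label{eq:shrink}
\dist(\lambda\varphi\nu,\F_\nu(\varphi))\le C\lambda^p\qquad(0<\lambda\le1).
\end{equation}
Translation by a vector $b$ moves $c$ by at most $|b|\sqrt{a_0\ell_c}$, so it fixes $\F_\nu(\varphi)$. By \eqref{eq:shrink}, $\F$ is a uniform limit of continuous maps, and is therefore continuous.

If $d=1$, every increasing immersion has the form $b+\ell\varphi$. For $\ell\le1$ it lies within $C\ell^p$ of $\F(\varphi)$. Thus
\begin{equation}\label{eq:dense}
\F(\D)\text{ is dense in }\partial_+\I .
\end{equation}
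Set $N(\chi)=\dist(\F(\chi),\F(\id))$. Reparametrization invariance gives
\[
\dist(\F(\varphi),\F(\psi))=N(\varphi\circ\psi^{-1}),\qquad
N(\varphi\circ\psi)\le N(\varphi)+N(\psi),\qquad N(\varphi^{-1})=N(\varphi).
\]
Therefore $Z=\{N=0\}$ is a closed subgroup of $\D$, and $N$ is unchanged by composition with elements of $Z$ on either side.

\section{Proof of the main results}

\subsection{Estimates}\label{sec:est}

\begin{lemma}\label{lem:basic}
Along any path, at all times at which $\ell\le2$,
\[
\|g'\|_{H^{n-1}}\le C\ell^{-p}\sigma,\qquad
\|g^{(k)}\|_{H^{n-k}}\le C\ell^{k-3/2}\sigma,\qquad
|\partial_t\ell^p|\le C\sigma .
\]
Consequently, there is $r_0\in(0,1)$ with the following property. If a path of length less than $r_0$ contains a curve with $\ell\le1$, then $\ell\le2$ on the whole path. If it contains a curve with $\ell=1$, then also $\ell\ge1/2$ on the whole path.
\end{lemma}

\begin{proof}
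By \eqref{eq:scale}, $\|g^{(i)}\|_{L^2}\le C\ell^{i-3/2}\sigma$ whenever $a_i>0$. For the first estimate, interpolate between $i=n$ and either $i=1$ (if $a_1>0$) or $i=0$ (if $a_1=0$). For the second, interpolate between $i=n$ and $i=k$. Since
\[
|\partial_t\ell|\le\int|\partial_sh|\,ds\le\ell\|g'\|_\infty,
\]
the third estimate follows from the first. Integrating it gives the last assertion.
\end{proof}

For the rest of this subsection let $d=1$. The \emph{velocity field} of a path $\varphi_t$ in $\D$ is $u_t=(\partial_t\varphi_t)\circ\varphi_t^{-1}$; it vanishes at $0$ and $1$. As in \cite{GM26}, we write a path of immersions as $c_t=b_t+\ell_t\varphi_t$. Then $g-u$ is affine and $u'=g'-\int_Ig'$. Lemma~\ref{lem:basic} therefore gives, for $\ell\le2$,
\begin{equation}\label{eq:u}
|\partial_t\log\ell|+\|u\|_{H^n}\le C\ell^{-p}\sigma,\qquad
\|u^{(k)}\|_{H^{n-k}}\le C\ell^{k-3/2}\sigma .
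\end{equation}

\begin{lemma}\label{lem:upper}
Let $\varphi_t$, $t\in[0,1]$, be a path in $\D$, and set $V=\int_0^1\|u_t\|_{H^n}\,dt$. Then
\[
\dist(\F(\varphi_0),\F(\varphi_1))\le C\,(V^{\alpha_n}+V).
\]
If every $u_t$ is a polynomial of degree less than $k$, then $\F(\varphi_0)=\F(\varphi_1)$.
\end{lemma}

\begin{proof}
Fix $\ell\le1$ and consider the path $\ell\varphi_t$, for which $g=u$. By \eqref{eq:scale} and \eqref{eq:shrink}, the distance is at most $C\ell^p+C\ell^{3/2-n}V$. Choose $\ell=\min(1,V^{1/(p+n-3/2)})$.

In the polynomial case only the terms $i=0,1$ contribute to \eqref{eq:scale}. The path then has length at most $C\ell^pV$, and we let $\ell\to0$.
\end{proof}

The maps $M_\tau$ form the flow of $x(1-x)$. Hence $M_\tau\in Z$ whenever $k\ge3$.

\subsection{Proof of the theorem for real-valued curves}\label{sec:one}

We treat $k=2$, $k\ge4$ and $k=3$, in this order.

\begin{prop}
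Theorem~\ref{thm:one}(i) holds.
\end{prop}

\begin{proof}
Let $r_0$ be as in Lemma~\ref{lem:basic}. A path from $\varphi$ to $\psi$ of length $r<r_0$ has $1/2\le\ell\le2$. By \eqref{eq:u} it has $V\le Cr$, and Lemma~\ref{lem:upper} gives the upper bound.

The lower bound is trivial if $\dist(\F(\varphi),\F(\psi))\ge r_0$. Otherwise, choose $r$ with $\dist(\F(\varphi),\F(\psi))<r<r_0$. For small $\lambda$ there is a path of length less than $r$ from $\lambda\varphi$ to $\lambda\psi$, and along it $\ell^p\le\lambda^p+Cr$. Since $u$ vanishes at the endpoints, \eqref{eq:u} gives
\[
\|u\|_{H^n}\le C\|u''\|_{H^{n-2}}\le C\ell^{1/2}\sigma .
\]
The projected path $\varphi_t$ thus shows that $\dist(\varphi,\psi)\le C(\lambda^p+r)^{1/(2p)}r$. Let $\lambda\to0$ and note that $1+1/(2p)=1/\alpha_2$.
\end{proof}

\begin{prop}
If $k\ge4$, then $Z=\D$. Hence Theorem~\ref{thm:one}(iii) holds.
\end{prop}

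\begin{proof}
Put $q(x)=x(1-x)$. By Lemma~\ref{lem:upper}, $Z$ contains the flows of $q$ and of $xq$. Conjugating the second flow by $M_\tau$ gives the flow of the field $qM_\tau$. Let $W$ be the linear span of $q$ and of the fields $qM_\tau$, $\tau\in\R$. By composing flows we obtain, for each $v\in W$, a curve $\kappa_\epsilon\in Z$ with
\[
\kappa_\epsilon=\id+\epsilon v+O(\epsilon^2)\quad\text{in }C^{n+1}(I).
\]

The $C^{n+1}$-closure of $W$ contains $q$ and the fields
\[
q\,\partial_\tau^jM_\tau|_{\tau=0}=q\,(q\partial_x)^jx,\qquad j\ge0 .
\]
The polynomial $(q\partial_x)^jx$ has degree exactly $j+1$. So the closure contains $q$ times every polynomial, and hence every smooth field that vanishes at $0$ and $1$.

Let $\varphi\in\D$ be smooth, and put
\[
\varphi_t=(1-t)\,\id+t\varphi,\qquad \delta(t)=\inf_{\kappa\in Z}\|\varphi_t-\kappa\|_{H^n}.
\]
The function $\delta$ is Lipschitz and $\delta(0)=0$. Fix $t<1$ with $\delta(t)<1$. Given $\eta\in(0,1)$, choose $v\in W$ with $\|v-u_t\|_{C^{n+1}}<\eta$, and let $\kappa_\epsilon$ be the corresponding curve.

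On bounded subsets of $\D\subset H^n$, left composition with a function $w$ is Lipschitz, with constant $O(\|w\|_{C^{n+1}})$. We apply this to $w=\kappa_\epsilon-\id$ and use $\varphi_{t+\epsilon}=\varphi_t+\epsilon\,u_t\circ\varphi_t$. For $\kappa\in Z$ with $\|\kappa-\varphi_t\|_{H^n}\le1$ and $\epsilon>0$, we get
\begin{align*}
\|\kappa_\epsilon\circ\kappa-\varphi_{t+\epsilon}\|_{H^n}
&\le\|\kappa_\epsilon\circ\kappa-\kappa_\epsilon\circ\varphi_t\|_{H^n}+\|\kappa_\epsilon\circ\varphi_t-\varphi_{t+\epsilon}\|_{H^n}\\
&\le(1+C_\varphi\epsilon)\|\kappa-\varphi_t\|_{H^n}+C_\varphi\eta\epsilon+O(\epsilon^2),
\end{align*}
uniformly in $\kappa$. Here $C_\varphi$ is independent of $t$ and $\eta$. Since $\eta$ is arbitrary, the upper right derivative of $\delta$ at $t$ is at most $C_\varphi\delta(t)$. Gronwall's inequality gives $\delta\equiv0$.

As $Z$ is closed, it contains $\varphi$, and by density $Z=\D$. Thus $\F$ is constant, and \eqref{eq:dense} completes the proof.
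\end{proof}

For the rest of this subsection let $k=3$. Functions on $(0,1)$ are also regarded as functions of $y\in\R$. Let
\[
Y=\{f\in H^{n-1}(I):f(0)=f(1)=0\},
\]
with the $H^{n-1}$ norm in the variable $x$. Write $\|f\|_*=\sup_j|f|_j$. The chain rule gives
\begin{equation}\label{eq:cocycle}
S(\varphi\circ\psi)=S(\varphi)\circ\psi+S(\psi).
\end{equation}
Moreover, $S(\varphi)=S(\psi)$ exactly when $\varphi=M_\tau\circ\psi$ for some $\tau$.

\begin{lemma}\label{lem:S}
\begin{enumerate}[(a)]
\item $S$ is a smooth map $\D\to Y$. For $f\in Y$, the map $\Phi_f(y)=\int_0^ye^f\,dy$ defines an element $\varphi_f\in\D$ with $S(\varphi_f)=f$, and $\varphi_f$ depends smoothly on $f$.
\item For $f\in Y$ and $T\ge0$, with shifts and cutoffs taken in the variable $y$,
\[
\|\zeta\,f(\cdot-T)\|_Y+\|(1-\zeta(\cdot+1))\,f(\cdot+T)\|_Y\le Ce^{-T/2}\|f\|_Y .
\]
In particular, $|f|_j\le Ce^{-|j|/2}\|f\|_Y$, and $Y\subset X_\alpha$ for every $\alpha$.
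\item Let $\|\log\Phi'\|_*\le R$, and let $\Psi$ be $\Phi$ or $\Phi^{-1}$. Then $\Psi$ is $C_R$-bi-Lipschitz, and
\[
|f\circ\Psi|_j\le C_R\sum_{|i-\Psi(j)|\le C_R}|f|_i .
\]
Hence $\|f\circ\Psi\|_*\le C_R\|f\|_*$ and $[f\circ\Psi]_\alpha\le C_R[f]_\alpha$ for $\alpha\in\{\alpha_3,\alpha_n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $w(0)=0$, then $w(x)/x=\int_0^1w'(tx)\,dt$. By Minkowski's inequality, division by $x$ is thus bounded from $\{w\in H^m:w(0)=0\}$ to $H^{m-1}$. The same holds at $x=1$. In the variable $x$,
\[
S(\varphi)=\log\varphi'-\log\frac{\varphi}{x}-\log\frac{1-\varphi}{1-x}.
\]
This lies in $Y$ and depends smoothly on $\varphi$. Conversely, for $f\in Y$ the function
\[
w(x)=\int_{1/2}^x\frac{e^{f(t)}-1}{t(1-t)}\,dt
\]
lies in $H^{n-1}(I)$, and $\Phi_f(y)=y+w$. Hence
\[
\varphi_f=\frac{xe^w}{1-x+xe^w},\qquad \varphi_f'=\frac{e^{f+w}}{(1-x+xe^w)^2}.
\]
The derivative is a positive function in $H^{n-1}(I)$ that depends smoothly on $f$.

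(b) Let $\delta=e^{-T}$. In the variable $x$, the function $f(\cdot-T)$ is $f(\delta z(x))$, where $z(x)=x/(1-x+\delta x)$. On the support of $\zeta$, which stays away from $x=1$, the maps $z$ are uniformly bounded in $C^n$ and satisfy $z'\ge1$. For $1\le i\le n-1$, the $i$-th derivative of $f(\delta\,\cdot)$ has $L^2$ norm at most $\delta^{i-1/2}\|f\|_Y$. Also $|f(\delta z)|\le(\delta z)^{1/2}\|f\|_Y$, because $f(0)=0$. This bounds the first term, and the second is symmetric. Restricting to $-1<y<0$ and $0<y<1$, respectively, gives the bound on $|f|_j$.

(c) By Sobolev embedding, the derivatives of $\Phi$ and $\Phi^{-1}$ of orders $1,\dots,n-1$ are bounded by $C_R$. The claims follow from the chain rule.
\end{proof}

The next two lemmas are the main estimates for $k=3$.

\begin{lemma}\label{lem:up3}
If $f\in Y$ and $\|f\|_*\le R$, then $N(\varphi_f)\le C_R[f]_{\alpha_n}$.
\end{lemma}

\begin{proof}
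Let $\zeta_j=\zeta(\cdot-j)-\zeta(\cdot-j+1)$, which is supported in $[j-1,j+1]$. For an integer $T\ge1$ write
\[
f=f^-+f^++\sum_{|j|<T}\zeta_jf,\qquad f^-=\zeta(\cdot+T)f,\qquad f^+=(1-\zeta(\cdot-T+1))f .
\]

We first treat the tails. The functions $f^-$ and $f^+$ are supported in $(-\infty,0]$ and $[0,\infty)$, so $\varphi_{f^-+f^+}=\varphi_{f^+}\circ\varphi_{f^-}$. Since $M_\tau\in Z$, \eqref{eq:cocycle} gives
\[
N(\varphi_{f^\mp})=N(\varphi_{f^\mp(\cdot\mp T)}).
\]
By Lemma~\ref{lem:S}(a),(b) and the continuity of $\F$, this tends to zero as $T\to\infty$. Hence $N(\varphi_{f^-+f^+})\to0$.

We now add the terms $\zeta_jf$ one at a time. Let $f_0$ be the sum obtained before adding $\zeta_jf$, and put $f_t=f_0+t\zeta_jf$ for $t\in[0,1]$. Then $\|f_t\|_*\le CR$. Consider the path
\[
\Phi_t(y)=\int_j^ye^{f_t}.
\]
It differs from $\Phi_{f_t}$ by a translation, which does not affect $\F$. We have $\partial_t\Phi_t=U_t\circ\Phi_t$, where
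\[
U_t(0)=0,\qquad U_t'=(\zeta_jf)\circ\Phi_t^{-1}.
\]
By Lemma~\ref{lem:S}(c), $U_t'$ is supported in $[-C_R,C_R]$ and has $H^{n-1}$ norm at most $C_R(|f|_{j-1}+|f|_j)$. In the variable $x$ the velocity field is $u_t=x(1-x)U_t$, so
\[
\|u_t\|_{H^n}\le C_R(|f|_{j-1}+|f|_j).
\]
By Lemma~\ref{lem:upper}, this step moves the image under $\F$ by at most $C_R(|f|_{j-1}^{\alpha_n}+|f|_j^{\alpha_n})$. Sum over $j$ and let $T\to\infty$.
\end{proof}

\begin{lemma}\label{lem:low3}
There is $r_1>0$ such that $N(\chi)<r_1$ implies $[S(\chi)]_{\alpha_3}\le CN(\chi)$.
\end{lemma}

\begin{proof}
Let $N(\chi)<r<r_1$, where $r_1\le r_0$ is chosen below. For small $\lambda$, take a path $b_t+\ell_t\varphi_t$ of length less than $r$ from $\lambda\,\id$ to $\lambda\chi$. Along it $\ell\le2$. Put $f_t=S(\varphi_t)$, so that $f_0=0$. Differentiation gives
\[
\partial_tf_t=(\mathcal Lu_t)\circ\varphi_t,\qquad \mathcal Lu=u'-\frac ux+\frac u{1-x}.
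\]
The operator $\mathcal L$ is bounded from $\{u\in H^n:u(0)=u(1)=0\}$ to $Y$, and it annihilates $x(1-x)$. Together with \eqref{eq:u}, this yields
\[
\|\mathcal Lu\|_Y\le C\|u'''\|_{H^{n-3}}\le C\ell^{3/2}\sigma .
\]

Let $y(t)=\Phi_t^{-1}(0)$. As long as $\|f_t\|_*\le1$, Lemma~\ref{lem:S}(b),(c) gives
\begin{equation}\label{eq:local}
|\partial_tf_t|_j\le Ce^{-|j-y(t)|/C}\,\ell^{3/2}\sigma .
\end{equation}
In particular $\|f_t\|_*\le Cr$ during that time. We choose $r_1$ so that $Cr_1<1$. By continuity, \eqref{eq:local} then holds along the whole path. Moreover, $y'(t)=-4u_t(1/2)/\Phi_t'(y(t))$, so \eqref{eq:u} gives
\begin{equation}\label{eq:drift}
|y'|+|\partial_t\log\ell|\le C\ell^{-p}\sigma .
\end{equation}

Divide the time interval into finitely many consecutive intervals $J_i$ with $\int_{J_i}\ell^{-p}\sigma\,dt=1$, allowing the last integral to be smaller. Let $\ell_i$ and $y_i$ be the values of $\ell$ and $y$ at the end of $J_i$. By \eqref{eq:drift}, on $J_i$ the length $\ell$ is comparable to $\ell_i$, and $|y-y_i|\le C$. Hence $\int_{J_i}\sigma\,dt\le C\ell_i^p$. By \eqref{eq:local}, the increment $\Delta_if$ of $f_t$ over $J_i$ satisfies
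\[
|\Delta_if|_j\le Ce^{-|j-y_i|/C}\,\ell_i^{\,p+3/2},\qquad\text{and so}\qquad[\Delta_if]_{\alpha_3}\le C\ell_i^p .
\]
For every interval but the last, $\ell_i^p\le C\int_{J_i}\sigma\,dt$. For the last one, $\ell_i=\lambda$. Since $[\,\cdot\,]_{\alpha_3}$ is subadditive, we obtain $[S(\chi)]_{\alpha_3}\le C(r+\lambda^p)$. Let $\lambda\to0$, and then $r\to N(\chi)$.
\end{proof}

\begin{prop}
Theorem~\ref{thm:one}(ii) holds.
\end{prop}

\begin{proof}
By \eqref{eq:cocycle}, $S(\varphi\circ\psi^{-1})=(S(\varphi)-S(\psi))\circ\psi^{-1}$. Combining this with Lemmas~\ref{lem:S}(c), \ref{lem:up3} and~\ref{lem:low3}, we obtain two estimates. If $\|S(\varphi)\|_*,\|S(\psi)\|_*\le R$, then
\begin{equation}\label{eq:Eup}
\dist(\F(\varphi),\F(\psi))\le C_R\,[S(\varphi)-S(\psi)]_{\alpha_n}.
\end{equation}
If $\|S(\psi)\|_*\le R$ and $\dist(\F(\varphi),\F(\psi))<r_1$, then
\begin{equation}\label{eq:Pilow}
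[S(\varphi)-S(\psi)]_{\alpha_3}\le C_R\,\dist(\F(\varphi),\F(\psi)).
\end{equation}
Thus $\F(\varphi)=\F(\psi)$ exactly when $S(\varphi)=S(\psi)$. This identifies the fibres of $\F$.

The space $Y$ is dense in $X_{\alpha_n}$, and $\partial_+\I$ is complete. By \eqref{eq:Eup}, the map $f\mapsto\F(\varphi_f)$ therefore extends to a map $E:X_{\alpha_n}\to\partial_+\I$ that is Lipschitz on bounded sets.

Next, let $B$ be an open ball of radius $r_1/2$ in $\partial_+\I$. Applying \eqref{eq:Pilow} with one fixed $\F(\psi)\in B$ shows that $\|S(\varphi)\|_*$ is bounded on $\F^{-1}(B)$. A second application shows that $\F(\varphi)\mapsto S(\varphi)$ is Lipschitz from $\F(\D)\cap B$ to $X_{\alpha_3}$. By \eqref{eq:dense}, this map extends to a locally Lipschitz map $\Pi:\partial_+\I\to X_{\alpha_3}$.

The composition $\Pi\circ E$ is the inclusion on $Y$, and hence on $X_{\alpha_n}$. If $n=3$, then $E\circ\Pi$ is defined and is the identity on $\F(\D)$, and hence on $\partial_+\I$.

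Finally, the function $f=\sum_{j\ge1}j^{-2/\alpha_n}\zeta_j$ belongs to $X_{\alpha_n}$. It does not decay exponentially, so $f\notin Y$ by Lemma~\ref{lem:S}(b). Since $\Pi(\F(\D))=Y$, the point $E(f)$ is not in the image of $\F$.
\end{proof}

\subsection{Proof of the theorem in higher dimensions}\label{sec:higher}

Let $d\ge2$ and write $\beta=\alpha_{n+1}=p/(p+n-1/2)$. In the constructions below all curves start at the origin, so each is determined by its derivative. For a unit vector $\xi$, the light-cone coordinates of $c'$ are
\[
c^\pm=|c'|\pm\xi\cdot c',\qquad c^\perp=c'-(\xi\cdot c')\xi .
\]
They satisfy $c^\pm\ge0$ and $c^+c^-=|c^\perp|^2$. Conversely, let $(c^+,c^-,c^\perp)$ be any triple that satisfies these relations and has $c^\perp\perp\xi$. It is the triple of coordinates of the vector
\[
c'=\tfrac12(c^+-c^-)\xi+c^\perp,\qquad\text{whose norm is}\quad |c'|=\tfrac12(c^++c^-).
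\]
The \emph{boost} $B_\tau c\in\I$ is the curve with coordinates $(e^\tau c^+,e^{-\tau}c^-,c^\perp)$.

\begin{lemma}\label{lem:boost}
For $c\in\I$ and $\tau\ge0$, set $L=e^\tau\ell_c$. Then $\ell_{B_\tau c}\le L$ and
\[
\dist(c,B_\tau c)\le\sqrt{a_0}\,L^{3/2}+2\sqrt{a_1}\,L^{1/2}.
\]
\end{lemma}

\begin{proof}
We have
\[
\partial_t(B_tc)'=\tfrac12(e^tc^++e^{-t}c^-)\,\xi=|(B_tc)'|\,\xi .
\]
Thus $\partial_s\partial_tB_tc=\xi$ is constant, and \eqref{eq:cheap} applies. Also $|(B_tc)'|\le e^t|c'|$ for $t\ge0$. Integrating \eqref{eq:cheap} over $[0,\tau]$ proves the claim.
\end{proof}

From now on, $A$ denotes an exponent that depends only on $n$ and may increase from line to line. Let $R\ge1$, and let $J\subset I$ be a closed interval of length at least $1/R$. We call $(c_0,c_1)$ an \emph{$(R,J)$-pair} if
\[
\|c_i'\|_{H^{n-1}(I)}\le R,\qquad |c_i'|\ge1/R\ \text{ on }I,\qquad c_0'=c_1'\ \text{ on }I\setminus J .
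\]
The Sobolev constants of $J$ are polynomial in $R$. Hence bounds of the form $CR^A$ in $H^{n-1}(J)$ are preserved under products. They are also preserved under reciprocals and square roots of functions that are bounded below by $(CR^A)^{-1}$.

\begin{lemma}\label{lem:shear}
Let $(c_0,c_1)$ be an $(R,J)$-pair with $c_0^+=c_1^+\ge1/R$ on $J$. Then
\[
\dist(\lambda c_0,\lambda c_1)\le CR^A\lambda^\beta\qquad(0<\lambda\le1).
\]
\end{lemma}

\begin{proof}
Put $\rho=c_0^+$ and $b_t=(1-t)c_0^\perp+tc_1^\perp$ for $t\in[0,1]$. Let $c_t'$ have coordinates $(\rho,|b_t|^2/\rho,b_t)$ on $J$, and let $c_t'=c_0'$ outside $J$. The two definitions agree at the points outside $J$ where $\rho>0$, and $\rho>0$ on a neighbourhood of $J$. So $c_t$ is a smooth path in $\I$ from $c_0$ to $c_1$.

Let $L\in[\lambda,1]$, put $\epsilon=\lambda/L$, and consider the boosted path
\[
\gamma_t=B_\tau(\lambda c_t),\qquad e^\tau=L/\lambda .
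\]
By Lemma~\ref{lem:boost}, $\dist(\lambda c_i,\gamma_i)\le CR^AL^p$ for $i=0,1$, and $\ell_{\gamma_t}\le CR^AL$.

Outside $J$, the derivative $\gamma_t'$ does not depend on $t$. On $J$ we have $\gamma_t'=Lq_t$, where
\[
q_t=\frac12\Big(\rho-\frac{\epsilon^2|b_t|^2}{\rho}\Big)\xi+\epsilon b_t,\qquad
|q_t|=\frac12\Big(\rho+\frac{\epsilon^2|b_t|^2}{\rho}\Big)\ge\frac1{2R}.
\]
Let $h=\partial_t\gamma_t$. The function $\partial_sh$ vanishes outside $J$ and equals $\partial_tq_t/|q_t|$ on $J$. Therefore
\[
\|\partial_sh\|_{H^{n-1}(J)}\le CR^A\epsilon .
\]
On $J$ we have $\partial_s=(L|q_t|)^{-1}\partial_\theta$ and $ds=L|q_t|\,d\theta$. It follows that
\[
\int_I|\partial_s^ih|^2\,ds\le CR^A\epsilon^2L^{3-2i}\qquad(1\le i\le n).
\]
The same bound holds for $i=0$, since $h(0)=0$ gives $|h|\le CR^A\epsilon L$. So the path $\gamma_t$ has length at most $CR^A\epsilon L^{3/2-n}$, and
\[
\dist(\lambda c_0,\lambda c_1)\le CR^A\big(L^p+\lambda L^{1/2-n}\big).
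\]
Take $L=\lambda^{1/(p+n-1/2)}$.
\end{proof}

Applying this lemma in two opposite directions removes the condition $c_0^+=c_1^+$.

\begin{lemma}\label{lem:two}
Let $(c_0,c_1)$ be an $(R,J)$-pair. Suppose that, for some unit vector $\xi$, we have $|c_0^\perp|,|c_1^\perp|\ge1/R$ on $J$. Then
\[
\dist(\lambda c_0,\lambda c_1)\le CR^A\lambda^\beta\qquad(0<\lambda\le1).
\]
\end{lemma}

\begin{proof}
Since $c_i^+c_i^-=|c_i^\perp|^2$, the four functions $c_i^\pm$ are bounded below by $(CR^A)^{-1}$ on $J$. Let $\tilde c'$ have coordinates
\[
\Big(c_0^+,\ c_1^-,\ \sqrt{c_1^-/c_0^-}\;c_0^\perp\Big)
\]
on $J$, and let $\tilde c'=c_0'$ outside $J$. This triple satisfies the required quadratic relation. The formula makes sense on a neighbourhood of $J$, and it reduces to $c_0'$ wherever $c_0'=c_1'$. Hence $\tilde c\in\I$, and both $(c_0,\tilde c)$ and $(\tilde c,c_1)$ are $(CR^A,J)$-pairs.

Apply Lemma~\ref{lem:shear} to the first pair with the vector $\xi$. Then apply it to the second pair with the vector $-\xi$, which exchanges the roles of $c^+$ and $c^-$.
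\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Let $\varphi,\psi\in\D$, and let $\nu,\nu'$ be unit vectors. As $d\ge2$, some unit vector $\xi$ is parallel to neither of them. Lemma~\ref{lem:two} applies to $(\varphi\nu,\psi\nu')$ with $J=I$ and $R$ large, and shows that
\[
\F_\nu(\varphi)=\F_{\nu'}(\psi).
\]
Call this common point $o$. It is fixed by translations and by $\D$. Hence $\dist(c,o)=\dist(\lambda\hat c,o)$, where $\lambda=\ell_c$ and we take $\hat c(0)=0$.

Write $K=K(c)$ and $v=\hat c'$. Then $|v|=1$ and $|v(\theta)-v(\theta')|\le K|\theta-\theta'|^{1/2}$. With $M=\lceil300K^2\rceil$, we have
\begin{equation}\label{eq:osc}
|v(\theta)-v(\theta')|\le1/10\qquad\text{whenever }|\theta-\theta'|\le3/M .
\end{equation}
For $0\le i\le M$ put $v_i(\theta)=v(i\theta/M)$. Then $v_0$ is constant, $v_M=v$, and $\|v_i\|_{H^{n-1}}\le CK$. For $0\le i<M$ and $0\le j\le M+1$, define curves $c_{i,j}$ by
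\[
c_{i,j}'(\theta)=v_i(\theta)+\zeta(M\theta-j+1)\big(v_{i+1}(\theta)-v_i(\theta)\big).
\]
Thus $c_{i,0}'=v_i$ and $c_{i,M+1}'=v_{i+1}$. By \eqref{eq:osc}, $|c_{i,j}'|\ge9/10$ on $I$.

For $1\le j\le M+1$, the functions $c_{i,j-1}'$ and $c_{i,j}'$ agree outside the interval
\[
J_j=I\cap\Big[\frac{j-2}M,\frac jM\Big],
\]
whose length lies between $1/M$ and $2/M$. So $(c_{i,j-1},c_{i,j})$ is a $(CK^A,J_j)$-pair. Fix $\theta_j\in J_j$. By \eqref{eq:osc}, on $J_j$ both derivatives lie within $1/10$ of the unit vector $v_i(\theta_j)$. If $\xi$ is orthogonal to this vector, their components orthogonal to $\xi$ have norm at least $9/10$ on $J_j$. Lemma~\ref{lem:two} gives
\[
\dist(\lambda c_{i,j-1},\lambda c_{i,j})\le CK^A\lambda^\beta .
\]

Adding these $M(M+1)\le CK^4$ estimates, we find that $\lambda\hat c$ lies within $CK^A\lambda^\beta$ of the segment $\theta\mapsto\lambda\theta\,v(0)$. By \eqref{eq:shrink}, this segment lies within $C\lambda^p\le C\lambda^\beta$ of $o$.
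\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
The case $d=1$, $a_2>0$ is the theorem of \cite{GM26}. In every other case, Theorems~\ref{thm:one} and~\ref{thm:higher} give $\F(M_\tau)=\F(\id)$ for all $\tau$. So $\F$ is not injective, and the point $\F(\id)$ is fixed by non-trivial reparametrizations. The diffeomorphism group acts freely on itself, so no equivariant bijection exists.
\end{proof}

We conclude with lower bounds that complement Theorem~\ref{thm:higher}. They use the Minkowski length
\[
\mu(c)=\big(\ell_c^2-|c(1)-c(0)|^2\big)^{1/2},
\]
which is preserved by boosts and vanishes only for straight curves.

\begin{prop}\label{prop:sharp}
Let $d\ge2$.
\begin{enumerate}[(a)]
\item If $a_2>0$, then $\dist(c,\partial\I)\ge C^{-1}\min(1,\mu(c)^{\alpha_3})$. In particular, for $n=2$ and any fixed non-straight curve $c$, the distance $\dist(\lambda c,o)$ is comparable to $\lambda^{\alpha_3}$ as $\lambda\to0$.
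\item Let $G$ be any metric as in \eqref{eq:metric}, and let $\ell_0\in(0,1]$. For all sufficiently large $m$, the curve of length $\ell_0$ that traverses a circle $m$ times is at distance at least $r_0$ from $\partial\I$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a path and an interval $J\subset I$. Let $\ell_J$, $\Delta_J$ and $\mu_J$ be the length, chord vector and Minkowski length of $c|_J$. With $v=c'/|c'|$, we have
\[
\tfrac12\partial_t\mu_J^2=\int_J\partial_sh\cdot(\ell_Jv-\Delta_J)\,ds .
\]
The function $\ell_Jv-\Delta_J$ has mean zero, and its squared norm in $L^2(J,ds)$ is $\ell_J\mu_J^2$. By the Cauchy--Schwarz and Poincar\'e inequalities, the change of $\mu_J$ along the path is therefore at most
\begin{equation}\label{eq:mass}
\int\ell_J^{3/2}\,\|\partial_s^2h\|_{L^2(ds)}\,dt .
\end{equation}

(a) Suppose that $\dist(c,\partial\I)<r<r_0$. Then $c$ is joined by paths of length less than $r$ to curves of arbitrarily small length $\lambda$. Along such a path $\ell^p\le\lambda^p+Cr$. Hence \eqref{eq:mass} with $J=I$ gives
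\[
\mu(c)\le\lambda+C(\lambda^p+r)^{3/(2p)}r .
\]
Letting $\lambda\to0$ yields $\mu(c)\le Cr^{1/\alpha_3}$. For $n=2$, the matching upper bound is Theorem~\ref{thm:higher}.

(b) Otherwise, some path of length less than $r_0$ leads from this curve to a curve of length $\ell_0/2$. Stop the path when this first happens. Then $\ell_0/2\le\ell\le2$ along it, and Lemma~\ref{lem:basic} gives
\[
\|\partial_sh\|_\infty+\|\partial_s^2h\|_{L^2(ds)}\le C_{\ell_0}\sigma .
\]
Since $|\partial_t\log|c'||\le|\partial_sh|$, each of the $m$ turns $J$ satisfies $\ell_J\le C_{\ell_0}/m$ throughout. Initially $\mu_J=\ell_0/m$. By \eqref{eq:mass}, at the final time
\[
\ell\ge\sum_J\mu_J\ge\ell_0-C_{\ell_0}m^{-1/2}.
\]
For large $m$ this exceeds $\ell_0/2$, a contradiction.
\end{proof}

\end{document}
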